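\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rounddown}[1]{{\lfloor #1 \rfloor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{ques*}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\numberwithin{equation}{section}

\begin{document}
\title[Slope over higher dimensional bases]{The slope of families of curves over higher dimensional bases}
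\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f: X \to Y$ be a relatively minimal family of curves of genus $g \ge 2$ over a complex base of dimension $d$. We study the slope $K_{X/Y}^{d+1}/\lambda^d$, where $\lambda = \det f_*\omega_{X/Y}$, and prove a slope inequality for every $d$. Under a condition on the fibers in codimension one, its constant is given by a single formula, which is optimal for $d \le 2$ and all $g$. For $d=1$ it is the constant of Cornalba, Harris and Xiao. For $d=2$ it is $12(g-1)/(g^2(g+1))$, and line arrangements give equality. Dropping the condition costs a factor less than three.

We also determine the range of the slope in all dimensions, up to factors exponential in $d$: it runs from $g^{2-2d}$ to $g^{1-d}$. The families at the lower end come from rational plane curves.
\end{abstract}

\maketitle

\section{Introduction}

A relatively minimal surface fibration $f: X \to Y$ of genus $g \ge 2$ has two basic invariants, $K_{X/Y}^2$ and $\deg f_*\omega_{X/Y}$. Unless both vanish, their quotient $s(f)$ is called the \emph{slope}, and
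\begin{equation}\label{classical}
\frac{4g-4}{g} \le s(f) \le 12.
\end{equation}
The upper bound comes from Noether's formula. The lower bound is the slope inequality of Xiao \cite{Xiao} and Cornalba--Harris \cite{CH}, later refined by Moriwaki \cite{Moriwaki}. Both bounds are attained, the upper one for $g \ge 3$. An account is given in \cite[Chapter XIV]{ACG}.

T. Zhang \cite{Zhang} raised the problem of extending this theory to bases of any dimension.

\begin{ques*}
Which ratio should replace $s(f)$ when $d = \dim Y > 1$, and what becomes of \eqref{classical}?
\end{ques*}

He proposed to compare $K_{X/Y}^{d+1}$ with $\ch_d(f_*\omega_{X/Y})$, and for $d=2$ he proved that
\begin{equation}\label{zhang}
K_{X/Y}^3 \ge \frac{12g-12}{g+1}\, \ch_2(f_*\omega_{X/Y}).
\end{equation}
See \cite{ZhangClifford} and \cite[\S 6]{Sun} for later work in this direction. However, for a family of stable curves, the Chern character of $f_*\omega_{X/Y}$ vanishes in every positive even degree by Mumford's theorem \cite{Mumford}. Thus for surfaces mapping to the moduli stack $\Mbar_g$, the inequality \eqref{zhang} only says that $K_{X/Y}^3 \ge 0$.

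In this paper we take as denominator the top self-intersection of $\det f_*\omega_{X/Y}$. It is positive for every generically smooth stable family of maximal variation. With this choice we extend both halves of \eqref{classical} to all dimensions.

\subsection{Main result}

We work over $\CC$ with projective varieties, in the setting of \cite{Zhang}.

\begin{defi}\label{fibration}
A \emph{relatively minimal fibration of curves of genus $g$} is a flat Cohen--Macaulay morphism $f: X \to Y$ from a normal variety onto a smooth variety, whose general fiber is a smooth connected curve of genus $g$, such that $K_{X/Y}$ is $\QQ$-Cartier and nef. We write $d = \dim Y$ and $\lambda = c_1(f_*\omega_{X/Y})$. When $\lambda$ is nef and big, the \emph{slope} of $f$ is
$$
s(f) := \frac{K_{X/Y}^{d+1}}{\lambda^d}.
$$
\end{defi}

A stable curve is \emph{tree-like} if each of its nodes either disconnects it or lies on only one irreducible component.

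\begin{defi}\label{simple}
We say that $f$ has \emph{simple degenerations} if its geometric fibers over the codimension one points of $Y$ are either all integral, or all tree-like stable curves.
\end{defi}

Nothing is required of the fibers in codimension two or more.

\begin{example}\label{stable}
A generically smooth family of stable curves over a smooth variety is a relatively minimal fibration, and $\lambda$ is nef; see \cite[Theorem 0.4]{Keel} and \cite[Chapter XIV]{ACG}. It has simple degenerations if, for instance, the curves with two or more nodes occur in codimension at least two, or if all fibers are of compact type.
\end{example}

Put
$$
c_d(g) := \frac{8g-4}{g}\left(\frac{2}{g(g+1)}\right)^{d-1} - \frac{4}{g^{2d-2}}.
$$
Our main theorem is the following.

\begin{theorem}\label{main}
Let $f: X \to Y$ be a relatively minimal fibration of curves of genus $g \ge 2$ with $d \ge 1$. Let $P$ be a nef $\QQ$-divisor on $Y$ such that $\lambda - P$ is pseudo-effective, for example $P = \lambda$ if $\lambda$ is nef.
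\begin{itemize}
\item[(1)] If $f$ has simple degenerations, then
$$
K_{X/Y}^{d+1} \ge c_d(g)\, P^d.
$$
\item[(2)] With no assumption on the singular fibers,
$$
K_{X/Y}^{d+1} \ge \frac{4g-4}{g}\left(\frac{2}{g(g+1)}\right)^{d-1} P^d.
$$
\end{itemize}
\end{theorem}

The constant in (2) is larger than $\frac{g-1}{2g-1}c_d(g) \ge \frac13 c_d(g)$. The first values of $c_d(g)$ are
$$
c_0(g) = 2g-2, \qquad c_1(g) = \frac{4g-4}{g}, \qquad c_2(g) = \frac{12(g-1)}{g^2(g+1)}.
$$
So the formula returns the canonical degree of a single curve for $d=0$, and the lower bound in \eqref{classical} for $d=1$. The next value is also the exact one.

\begin{theorem}\label{surface}
Let $f: X \to Y$ be a relatively minimal fibration of curves of genus $g \ge 2$ over a surface, with simple degenerations. Then
$$
K_{X/Y}^3 \ge \frac{12(g-1)}{g^2(g+1)}\, \vol(\lambda).
$$
If equality holds and $\lambda$ is big, the general fiber is hyperelliptic. For every $g \ge 2$, equality holds for some family of stable curves with simple degenerations and with $\lambda$ big.
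\end{theorem}

For arbitrary $d$, the dependence on $g$ in Theorem \ref{main} (2) is the correct one, and even its exponential dependence on $d$ is of the correct type. There is also a counterpart of Noether's bound.

\begin{theorem}\label{range}
Let $d \ge 1$ and $g \ge 2$. Consider relatively minimal fibrations of curves of genus $g$ over bases of dimension $d$, such that $\lambda$ is nef and big and $X$ has canonical singularities in codimension two.
\begin{itemize}
\item[(1)] Every such fibration satisfies
$$
\frac{4g-4}{g}\left(\frac{2}{g(g+1)}\right)^{d-1} \le s(f) \le 12\left(\frac{6}{g-1}\right)^{d-1}.
$$
\item[(2)] There is one with $s(f) \ge g^{1-d}$.
\item[(3)] If $g+1 = b\lceil (d+1)/3 \rceil$ for an integer $b \ge 4$, there is one with
$$
s(f) \le 48^{d+3}\, g^{2-2d}.
$$
\end{itemize}
\end{theorem}

For $d=1$, part (1) is \eqref{classical}. For $d \ge 2$, the two ends of the range have different orders of magnitude in $g$.

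Let us say what is not proved here. We do not determine the exact constant for $d \ge 3$. For $d=2$ and arbitrary singular fibers we obtain only $\frac23 c_2(g)$, and we do not know whether the hypothesis of Theorem \ref{surface} can be removed. Our results do not imply \eqref{zhang}, which is stronger when $\ch_2(f_*\omega_{X/Y})$ is large.

\subsection{Idea of the proof}

Write $K = K_{X/Y}$ and $w = g(g+1)/2$. We replace the factors $K$ in $K^{d+1}$ by $\lambda$, one at a time, until the question is about fibered surfaces.

\subsubsection*{Step 1: The Weierstrass divisor}
The Wronskian gives an effective divisor $W \sim wK - f^*\lambda$. Its use to prove positivity of $K$ goes back to Arakelov \cite{Arakelov}. Discarding $W$ at each step and applying Xiao's inequality at the end gives Theorem \ref{main} (2). That part is a short combination of classical ingredients.

\subsubsection*{Step 2: Restriction to $W$}
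To reach the exact constant we keep $W$. On each horizontal component of $W$, Clifford's theorem gives a second inequality $g^2K \ge f^*\lambda$. It comes from filtering the Hodge bundle by orders of vanishing along a section, as Yu and Zuo do for Teichm\"uller curves \cite{YZ}.

\subsubsection*{Step 3: Vertical components}
Step 2 is not available on the vertical components of $W$. Their multiplicities at general one-nodal curves were found by Cukierman \cite{Cukierman}. We bound them on every tree-like fiber by twisting, in the manner of limit linear series \cite{EH}. The resulting loss is covered by the boundary terms in Moriwaki's inequality.

\subsubsection*{Step 4: Families of small slope}
If the fibers move on a fixed double plane, then both $\lambda$ and $K^{d+1}$ grow like $g^2$, whatever $d$ is. For $d=2$ we reach equality by branching along $2g+2$ lines and blowing up the base. For large $d$ we take the preimages of all rational plane curves of a given degree. Then $K^{d+1}$ is a sum of one-point descendant invariants, and $\lambda^d$ is bounded below by means of Kontsevich's numbers. The factorials in the two estimates cancel.

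\subsection{Structure of the paper}
Section 2 fixes the notation and constructs the fibered surfaces on which we test our inequalities. Section 3 proves two estimates on these surfaces, and Section 4 treats the Weierstrass divisor. Theorems \ref{main} and \ref{surface} are proved in Section 5, which ends with the extremal example. Theorem \ref{range} is proved in Section 6.

\section{Preliminaries}

\subsection{Conventions}
Unless stated otherwise, $f: X \to Y$ is as in Definition \ref{fibration}, with $g \ge 2$ and $d \ge 1$. We put
$$
K = K_{X/Y}, \qquad \CE = f_*\omega_{X/Y}, \qquad w = \frac{g(g+1)}{2}.
$$
In intersection numbers on $X$, we omit $f^*$ in front of classes from $Y$. A prime divisor on $X$ is \emph{horizontal} if it dominates $Y$, and \emph{vertical} otherwise. By flatness, a vertical prime divisor dominates a divisor of $Y$.

Since $f$ is flat and Cohen--Macaulay, $\omega_{X/Y}$ commutes with base change \cite[Theorem 3.6.1]{Conrad}. The sheaf $\CE$ is reflexive of rank $g$, so it is locally free outside a closed set $Z \subset Y$ of codimension at least three. Let $Y^\circ \subset Y$ be the open set over which $f$ is smooth.

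\subsection{Remark on intersection numbers}\label{numbers}
Let $V$ be a variety of dimension $r$ and $D$ a $\QQ$-Cartier divisor on $V$. Suppose that $D$ has nonnegative degree on a general complete intersection curve of any $r-1$ very ample classes. By continuity, $DN_1 \cdots N_{r-1} \ge 0$ for all nef classes $N_i$. This applies in particular when $D$ is pseudo-effective. We also use that pseudo-effectivity is preserved by pullback under surjective morphisms.

\subsection{Test surfaces}
A \emph{test curve} is a nonconstant morphism $\beta: B \to Y$ from a smooth curve, whose image meets $Y^\circ$ and misses $Z$. By flatness, $X_B = X \times_Y B$ is an integral surface. Let $S$ be the minimal resolution of its normalization, with the induced maps $h: S \to B$ and $u: S \to X$. Put $L = u^*K$. This is a nef $\QQ$-divisor.

\begin{lemma}\label{test}
We have $L = K_{S/B} + E$ with $E \ge 0$ a vertical $\QQ$-divisor, and $\beta^*\CE$ is a subsheaf of full rank of $h_*\omega_{S/B}(\rounddown{E})$.
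\end{lemma}

\begin{proof}
Let $rK$ be Cartier. Over $\beta^{-1}(Y^\circ)$ we have $u^*\omega_{X/Y} = \omega_{S/B}$. Hence there is a unique vertical $\QQ$-divisor $E$ such that
$$
u^*\CO_X(rK) = \omega_{S/B}^{\otimes r}(rE)
$$
as sheaves of rational $r$-fold differentials. If $\alpha$ is a local section of $\omega_{X/Y}$, then $\alpha^r$ is a section of $\CO_X(rK)$. So $u^*\alpha$ is a section of $\omega_{S/B}(\rounddown{E})$. This gives a map $\beta^*\CE \to h_*\omega_{S/B}(\rounddown{E})$. It is generically an isomorphism, hence injective.

By base change, every local section of $\omega_{X_B/B}$ also pulls back to a section of $\omega_{S/B}(\rounddown{E})$. Let $\nu: T \to X_B$ be the normalization. The trace map embeds $\nu_*\omega_{T/B}$ in $\omega_{X_B/B}$. Since $\nu$ is finite, at the generic point of any prime divisor of $T$, the sheaf $\omega_{T/B}$ has a generator which is a local section of $\omega_{X_B/B}$. Therefore $E$ has nonnegative coefficients along the divisors not contracted by $S \to T$. On a contracted curve $C$ we have $EC = -K_SC \le 0$, because the resolution is minimal. The negativity lemma gives $E \ge 0$.
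\end{proof}

\section{Two inequalities on fibered surfaces}

In this section, $\beta$ is a test curve and $S$, $L$, $E$ are as in Lemma \ref{test}.

\subsection{Xiao's inequality}
The surface $X_B$ may be quite singular, so we check that the argument of \cite{Xiao} applies to $L$.

\begin{lemma}\label{xiao}
We have $gL^2 \ge (4g-4)\deg \beta^*\CE$.
\end{lemma}

\begin{proof}
We may assume that the degree is positive. Let $\CV_1 \subset \cdots \subset \CV_l$ be the part of the Harder--Narasimhan filtration of $\beta^*\CE$ whose successive slopes $\mu_1 > \cdots > \mu_l$ are positive. Let $r_i$ be the rank of $\CV_i$, and put $\mu_{l+1} = 0$. Then
$$
\sum_{i=1}^l r_i(\mu_i - \mu_{i+1}) = \deg \CV_l \ge \deg \beta^*\CE.
$$
After blowing up $S$, the subsheaves $\CV_i$ generate line bundles $M_1 \le \cdots \le M_l \le L$. Let $F$ be a general fiber of $h$. The classes $N_i = M_i - \mu_iF$ are nef, since $\mu_i$ is the least slope of $\CV_i$. Put $N_{l+1} = L$ and $e_i = N_iF$. For $i \le j$,
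\begin{equation}\label{step}
N_j^2 - N_i^2 = (N_j + N_i)(N_j - N_i) \ge (e_i + e_j)(\mu_i - \mu_j).
\end{equation}
Clifford's theorem gives $e_i \ge 2r_i - 2$ for $i \le l$. Hence $e_{i+1} \ge 2r_i$, unless $i = l$ and $r_l = g$, in which case $e_l = e_{l+1} = 2g-2$. Put $\mu' = \mu_l$ if $r_l = g$, and $\mu' = 0$ otherwise. Summing \eqref{step} over consecutive indices, we get
$$
L^2 \ge 4\deg \CV_l - 2(\mu_1 + \mu').
$$
Now use \eqref{step} for the pairs $(1,l)$ and $(l,l+1)$ if $r_l = g$, and for the pair $(1,l+1)$ otherwise. This gives $L^2 \ge (2g-2)(\mu_1 + \mu')$. Eliminating $\mu_1 + \mu'$ proves the lemma.
\end{proof}

\subsection{Heights of sections}

\begin{lemma}\label{section}
Let $\sigma$ be a section of $h$. Let $a_1 < \cdots < a_g$ be the orders of vanishing at $\sigma$ of the holomorphic differentials on the generic fiber. Then
$$
\deg \beta^*\CE \le \sum_{i=1}^g (a_i + 1)\, L\sigma.
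$$
\end{lemma}

\begin{proof}
Filter $\beta^*\CE$ by the order of vanishing along $\sigma$. The graded pieces are line bundles. The leading coefficient maps the $i$-th piece nontrivially to $\omega_{S/B}(\rounddown{E} - a_i\sigma)|_\sigma$. As $E$ is vertical, its degree is at most $L\sigma - a_i\sigma^2$. Finally, $-\sigma^2 = K_{S/B}\sigma \le L\sigma$ because $E \ge 0$.
\end{proof}

The sum $\sum (a_i+1)$ equals $w$ if $\sigma$ is not a Weierstrass point of the generic fiber. In all cases $a_i \le 2i-2$ by Clifford's theorem, so the sum is at most $g^2$. If it equals $g^2$, then $a_2 = 2$ and the generic fiber is hyperelliptic.

\subsection{Numerical inequalities}

\begin{prop}\label{numerical}
Let $P$ be a nef $\QQ$-divisor on $Y$, and let $N_1, \ldots, N_d$ be nef classes on $X$. Then:
\begin{itemize}
\item[(1)] $gK^2P^{d-1} \ge (4g-4)\lambda P^{d-1}$;
\item[(2)] $(wK - \lambda)N_1 \cdots N_d \ge 0$;
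\item[(3)] $(g^2K - \lambda)N_1 \cdots N_{d-1}D \ge 0$ for every horizontal prime divisor $D$.
\end{itemize}
If the general fiber is not hyperelliptic, (3) holds with $g^2 - 1$ in place of $g^2$.
\end{prop}

\begin{proof}
We use \S\ref{numbers} each time. A general complete intersection curve in $Y$ is a test curve, so (1) follows from Lemma \ref{xiao}.

Let $\Gamma$ be a general complete intersection curve in $X$ or in $D$. It meets $f^{-1}(Y^\circ)$. It misses $f^{-1}(Z)$, which has dimension at most $d-2$ and hence codimension at least two even in $D$. Thus the normalization $B$ of $\Gamma$ is a test curve. The map $B \to X$ induces a section $\sigma$ of $S \to B$, with $L\sigma = K\Gamma \ge 0$ and $\deg\beta^*\CE = \lambda\Gamma$. If $\Gamma$ is general in $X$, then $\sigma$ is not a Weierstrass point. Lemma \ref{section} and the remarks after it give the remaining statements.
\end{proof}

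\section{The Weierstrass divisor}

In this section $f$ has simple degenerations. Then the open set where $f$ is smooth has complement of codimension at least two in $X$. On this set, take a fiber coordinate $z$ and a local basis $\phi_1dz, \ldots, \phi_gdz$ of $\CE$ away from $Z$. The Wronskian
$$
\det\left(\partial_z^{\,j-1}\phi_i\right)_{1 \le i,j \le g}\, dz^{\otimes w}
$$
does not depend on $z$, and a change of basis multiplies it by the determinant. It is nonzero, since in characteristic zero the Wronskian of linearly independent differentials on an integral curve is nonzero. Its zeros form an effective Weil divisor
\begin{equation}\label{W}
W = W_h + W_v \sim wK - f^*\lambda,
\end{equation}
with horizontal part $W_h$ and vertical part $W_v$.

\subsection{Multiplicities along tree-like fibers}
Let $R$ be the local ring at a closed point of a smooth curve. Take a generically smooth stable curve of genus $g$ over $R$ with tree-like special fiber. Let $T$ be obtained from it by minimally resolving the total space at the separating nodes. The components of the special fiber of $T$ are then integral Cartier divisors, and they form a tree.

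Fix one component $C$. For a separating node $e$, let $T_e$ be the side of $e$ that does not contain $C$, and let $j_e \ge 1$ be its arithmetic genus.

\begin{lemma}\label{multiplicity}
The Wronskian of an $R$-basis of $H^0(\omega_{T/R})$ vanishes along $C$ to order at most $\sum_e j_e(2j_e - 1)$.
\end{lemma}

\begin{proof}
Let $V = \sum_e (2j_e - 1)T_e$. We pass from $\omega_{T/R}$ to $\omega_{T/R}(V)$ by adding one divisor $T_e$ at a time, treating the nodes in order of decreasing distance from $C$.

Let $\CL$ be the line bundle obtained after adding the $m$-th copy of $T_e$, where $1 \le m \le 2j_e - 1$. By induction, $\CL$ has degree $2j_e - 1 - m$ on the component $C_e \subset T_e$ through $e$, and degree zero on all other components of $T_e$. On an integral curve, a section of a line bundle of degree zero that vanishes at one point is zero. So $H^0(\CL|_{T_e})$ injects into $H^0(\CL|_{C_e})$, and
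$$
h^0(\CL|_{T_e}) \le 2j_e - m.
$$
This bounds the length of $H^0(\CL)/H^0(\CL(-T_e))$. Summing over $m$ and $e$, the colength $n$ of $H^0(\omega_{T/R})$ in $H^0(\omega_{T/R}(V))$ is at most $\sum_e j_e(2j_e-1)$.

The bundle $\omega_{T/R}(V)$ has degree zero on every component except $C$. By the same argument, its sections on the special fiber are determined by their restrictions to $C$. Hence an $R$-basis of $H^0(\omega_{T/R}(V))$ restricts to linearly independent differentials on $C$, and its Wronskian has order zero along $C$. The Wronskian of a basis of $H^0(\omega_{T/R})$ therefore has order $n$.
\end{proof}

\subsection{Comparison with the slope inequality}

\begin{prop}\label{vertical}
For every nef $\QQ$-divisor $P$ on $Y$,
$$
KP^{d-1}W_v \le g\left(gK^2P^{d-1} - (4g-4)\lambda P^{d-1}\right).
$$
\end{prop}

\begin{proof}
Suppose first that the fibers in codimension one are geometrically integral. At a codimension one point $y \in Y$, the map $\CE \otimes \CC(y) \to H^0(\omega_{X_y})$ is injective. Since $\omega_{X_y}$ is torsion-free, a local basis of $\CE$ restricts to linearly independent differentials on $X_y$. So $W_v = 0$, and the claim is Proposition \ref{numerical} (1).

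Suppose now that these fibers are stable and tree-like. By continuity we may replace $P^{d-1}$ by a general complete intersection curve $B$. Then $X_B \to B$ is a family of tree-like stable curves, and $W_v$ restricts to the vertical part of its Weierstrass divisor. Put
$$
\kappa_B = K_{X_B/B}^2, \qquad \lambda_B = \lambda B.
$$
Let $\delta_i$, for $0 \le i \le g/2$, be the degrees on $B$ of the boundary classes of $\Mbar_g$.

Resolve $X_B$ minimally at the separating nodes. This is crepant, and $K$ has degree zero on the new components. For $i \ge 1$, there are now exactly $\delta_i$ nodes with sides of genera $i$ and $j = g-i$. The degrees of $K$ on these sides are $2i-1$ and $2j-1$. By Lemma \ref{multiplicity}, such a node contributes at most
$$
(2i-1)j(2j-1) + (2j-1)i(2i-1) = g(4ij - 2g + 1) \le g(4ij - g)
$$
to $KW_vX_B$.

Moriwaki's inequality \cite[Theorem D]{Moriwaki} for generically smooth semi-stable fibrations reads
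$$
(8g+4)\lambda_B \ge g\delta_0 + \sum_{i \ge 1} 4i(g-i)\delta_i.
$$
Since $\kappa_B = 12\lambda_B - \sum_{i \ge 0}\delta_i$, it is equivalent to
$$
g\kappa_B - (4g-4)\lambda_B \ge \sum_{i \ge 1}\left(4i(g-i) - g\right)\delta_i.
$$
Comparing the two estimates proves the proposition.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{surface}}

\subsection{Proof of Theorem \ref{main}}
For $1 \le j \le d$, write
$$
x_j = K^{j+1}P^{d-j}.
$$
Put $\Lambda = \lambda P^{d-1}$ and $\varepsilon = gx_1 - (4g-4)\Lambda$. Then $\Lambda \ge P^d$, and $\varepsilon \ge 0$ by Proposition \ref{numerical} (1).

Since $\lambda - P$ is pseudo-effective, Proposition \ref{numerical} (2) gives
\begin{equation}\label{descent}
wx_j \ge x_{j-1} \qquad (2 \le j \le d).
\end{equation}
So $x_d \ge w^{1-d}x_1 \ge w^{1-d}\frac{4g-4}{g}P^d$. This is part (2).

Now assume that $f$ has simple degenerations, and write
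$$
y_j = K^jP^{d-j}W_h.
$$
Let $2 \le j \le d$. Intersecting \eqref{W} with $K^jP^{d-j}$, we get
\begin{equation}\label{first}
wx_j \ge x_{j-1} + y_j.
\end{equation}
The class $\lambda - P$ remains pseudo-effective on each component of $W_h$. Thus Proposition \ref{numerical} (3) gives
\begin{equation}\label{second}
g^2y_j \ge y_{j-1}.
\end{equation}
Put $\rho = w/g^2 = (g+1)/(2g)$. Iterating \eqref{first} and \eqref{second}, we obtain
\begin{equation}\label{iterate}
w^{d-1}x_d \ge x_1 + \frac{y_1}{g^2}\sum_{i=0}^{d-2}\rho^i = x_1 + \frac{2(1-\rho^{d-1})}{g(g-1)}\, y_1.
\end{equation}
On the other hand, by \eqref{W} and Proposition \ref{vertical},
\begin{equation}\label{y1}
y_1 \ge wx_1 - (2g-2)\Lambda - g\varepsilon = 2g(g-1)\Lambda - \frac{g-1}{2}\,\varepsilon.
\end{equation}
Substitute \eqref{y1} and $x_1 = ((4g-4)\Lambda + \varepsilon)/g$ in \eqref{iterate}. The result is
\begin{equation}\label{final}
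w^{d-1}x_d \ge \left(\frac{8g-4}{g} - 4\rho^{d-1}\right)\Lambda + \frac{\rho^{d-1}}{g}\,\varepsilon.
\end{equation}
The coefficient of $\Lambda$ is $w^{d-1}c_d(g) > 0$. This proves part (1). \qed

\subsection{The inequality over surfaces}
Let $d = 2$. If $\lambda$ is not big, the inequality in Theorem \ref{surface} holds because $K$ is nef. Otherwise, let $P$ be the positive part of the Zariski decomposition of $\lambda$. Then $P^2 = \vol(\lambda)$, and Theorem \ref{main} (1) gives the inequality.

Suppose that equality holds and $\lambda$ is big. Then $\varepsilon = 0$ by \eqref{final}, so $y_1 > 0$ by \eqref{y1}. Moreover, \eqref{second} must be an equality. If the general fiber were not hyperelliptic, Proposition \ref{numerical} would give $(g^2-1)y_2 \ge y_1 = g^2y_2 > 0$, which is absurd.

To finish the proof of Theorem \ref{surface}, we construct a family with equality.

\subsection{An example}
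Take $n = 2g+2$ distinct lines $\ell_1, \ldots, \ell_n \subset \PP^2$, no three of them concurrent. Let $Y_0$ be the blow-up of the dual plane at the $n$ corresponding points, with exceptional curves $E_i$. Put $E = \sum E_i$. Let $\pi: Q \to Y_0$ be the pullback of the universal line. Denote by $H$ and $A$ the pullbacks of the line classes of $\PP^2$ and of the dual plane. Then
$$
K_{Q/Y_0} = A - 2H, \quad H^3 = 0, \quad \pi_*(H^2) = A, \quad A^2 = 1, \quad AE = 0, \quad E^2 = -n.
$$

On the dual plane, the equation of $\ell_i$ is a section of the rank two bundle of linear forms on the universal line. It vanishes only at $[\ell_i]$, and does so transversally. Hence the pullback of $\ell_i$ to $Q$ is $\sigma_i + \pi^*E_i$, where $\sigma_i$ is a section of $\pi$. Since $\sigma_i$ maps into $\ell_i$, no three of these sections have a common point.

By the Bloch--Gieseker construction \cite[Theorem 4.1.10]{Lazarsfeld}, there is a finite cover $Y \to Y_0$, say of degree $\nu$, such that $Y$ is smooth and $\CO(E)$ is a square on $Y$. We keep the same notation after this base change. Let $X$ be the double cover of $Q \times_{Y_0} Y$ branched along the reduced divisor
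$$
\sum_{i=1}^n \sigma_i \sim 2\left((g+1)H - \tfrac12E\right).
$$

\begin{prop}\label{lines}
The morphism $f: X \to Y$ is a family of stable curves of genus $g$ with simple degenerations, and
$$
K_{X/Y}^3 = 3\nu(g-1)^2, \qquad \lambda^2 = \frac{\nu}{4}\, g^2(g^2-1).
$$
In particular, $s(f) = c_2(g)$.
\end{prop}

\begin{proof}
Every fiber is a double cover of $\PP^1$ whose branch divisor has degree $2g+2$ and at worst double points. It is therefore a stable curve of genus $g$. It is irreducible unless all the branch points collide in pairs.

Suppose that two disjoint pairs collide over a point of $Y_0$. The corresponding line then joins two of the points $\ell_i \cap \ell_j$, which leaves finitely many lines. None of them is an $\ell_r$, because the pair not involving $r$ would give three concurrent lines. So only finitely many fibers are reducible, and $f$ has simple degenerations.

The divisor $K_{X/Y}$ is the pullback of $(g-1)H + A - \frac12E$. Hence
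$$
K_{X/Y}^3 = 2\nu\left(3(g-1)^2 + 3(g-1)\left(1 - \frac{g+1}{2}\right)\right) = 3\nu(g-1)^2.
$$
Also, $f_*\omega_{X/Y} = \mathrm{Sym}^{g-1}(\pi_*\CO(H)) \otimes \CO(A - \frac12E)$, and $c_1(\pi_*\CO(H)) = A$. Thus
$$
\lambda = \frac{g}{2}\left((g+1)A - E\right),
$$
and $\lambda^2 = \frac{\nu}{4}g^2\left((g+1)^2 - 2(g+1)\right)$, as claimed.
\end{proof}

By Example \ref{stable}, $K_{X/Y}$ and $\lambda$ are nef. This completes the proof of Theorem \ref{surface}.

\section{Proof of Theorem \ref{range}}

The lower bound in part (1) is Theorem \ref{main} (2).

\subsection{The upper bound}

\begin{prop}\label{upper}
If $X$ has canonical singularities in codimension two, then
$$
(2g-2)^{d-1}K^{d+1} \le 12^d\, \vol(\lambda).
$$
\end{prop}

\begin{proof}
Let $\kappa = f_*(K^2)$. Since $f$ is flat, this class commutes with base change. It is nef because $K$ is.

Consider the fiber product of $d$ copies of $X$ over $Y$. It is a variety of dimension $2d$. Let $K_i$ be the pullback of $K$ from the $i$-th factor, and put $\Omega = K_1 \cdots K_d$. Then
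$$
K_1 \cdots K_d\,\Omega = \kappa^d, \qquad K_i^d\,\Omega = (2g-2)^{d-1}K^{d+1}.
$$
The Khovanskii--Teissier inequality \cite[\S 1.6]{Lazarsfeld} states that $(K_1 \cdots K_d\,\Omega)^d \ge \prod_i (K_i^d\,\Omega)$. Hence $\kappa^d \ge (2g-2)^{d-1}K^{d+1}$.

It remains to show that $12\lambda - \kappa$ is pseudo-effective. Outside a closed subset of codimension two in $Y$, the variety $X$ has a crepant resolution $X'$ which is flat over $Y$. For a prime divisor $D \subset Y$, let $F_D$ be the fiber of $X'$ over a general point of $D$, and put $e_D = \chi_{\mathrm{top}}(F_D) + 2g-2 \ge 0$. For a general complete intersection curve $B$, Noether's formula on the smooth surface $X' \times_Y B$ gives
$$
(12\lambda - \kappa)B = \sum_D e_D\, DB.
$$
The classes of such curves span $N_1(Y)_\QQ$, by the Hodge index theorem. So $12\lambda - \kappa$ is numerically equivalent to $\sum e_DD$.
\end{proof}

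This proves part (1). For part (2) we use the example of \cite[\S 8.3]{Zhang} in dimension $d$. Let $X$ be the double cover of $\PP^1 \times \PP^d$ branched along a smooth divisor of bidegree $(2g+2, 2)$, fibered over $\PP^d$. Then $K$ is the pullback of $\CO(g-1,1)$, and $\CE = \CO(1)^{\oplus g}$. Therefore
$$
s(f) = \frac{2(d+1)(g-1)}{g^d} \ge g^{1-d}.
$$

\subsection{Rational plane curves}
Fix $m \ge 1$ and put $D = 3m-1$. The stack $\Mbar_{0,0}(\PP^2, m)$ of stable maps is irreducible of dimension $D$. Its universal curve is
$$
\pi: \Mbar_{0,1}(\PP^2, m) \to \Mbar_{0,0}(\PP^2, m),
$$
and the relative canonical class is the cotangent class $\psi$. Let $\ev$ be the evaluation map. We write $H$ both for the class of a line and for its pullback by $\ev$.

\begin{lemma}\label{nef}
The class $\psi + 2H$ is nef.
\end{lemma}

\begin{proof}
Take a family of one-pointed stable maps over a smooth curve $B$. Let $C$ be the component of the geometric generic fiber that carries the marked point.

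If $C$ is not contracted, the first nonvanishing derivative at the marked point gives a nonzero map $\ev^*\Omega_{\PP^2} \to \CO_B(a\psi)$ for some $a \ge 1$. Since $\Omega_{\PP^2}(2)$ is globally generated, $(a\psi + 2H)B \ge 0$. As $HB \ge 0$, it follows that $(\psi + 2H)B \ge 0$.

If $C$ is contracted, it contains two nodes. After a finite base change, they define two sections of the subfamily with generic fiber $C$. The relative differential with residues $1$ and $-1$ along these sections has no zero on $C$. Its value at the marked point is a nonzero section of $\CO_B(\psi)$, so $\psi B \ge 0$.
\end{proof}

We need two enumerative results. The first is Givental's formula \cite{Givental} for the one-point descendants of $\PP^2$:
\begin{equation}\label{J}
\ev_*\left(\frac{1}{1-\psi}\right) = \prod_{i=1}^m \frac{1}{(H+i)^3} = \frac{1}{(m!)^3}\left(1 - 3t_1H + \frac{9t_1^2 + 3t_2}{2}H^2\right),
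\end{equation}
where $t_r = \sum_{i=1}^m i^{-r}$.

The second is Kontsevich's recursion \cite{KM} for the number $N_m = (\pi_*H^2)^D$ of rational curves of degree $m$ through $D$ general points. Following \cite{DI}, put $n_m = N_m/(3m-1)!$ and symmetrize the recursion. It becomes $n_1 = 1/2$ and
\begin{equation}\label{kontsevich}
n_m = \sum_{\substack{i+j=m \\ i,j \ge 1}} \frac{ij\left(3ij(m+2) - 2m^2\right)}{2(3m-1)(3m-2)(3m-3)}\, n_in_j \qquad (m \ge 2).
\end{equation}
The next estimate is a crude form of the bounds in \cite{DI}.

\begin{lemma}\label{growth}
We have $(m!)^3N_m \ge 18\, m^{6m-1}\, 12^{-3m}$.
\end{lemma}

\begin{proof}
For $m \ge 2$ we have $ij \ge m-1$ in \eqref{kontsevich}, so
$$
3ij(m+2) - 2m^2 \ge m^2 + 3m - 6 \ge m^2.
$$
Thus all terms are positive, and the term with $i=1$ alone gives $n_m \ge n_{m-1}/108$. Hence $n_m \ge 54 \cdot 108^{-m}$. Using $r! \ge (r/e)^r$, we find
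$$
(m!)^3N_m \ge \left(\frac{m}{e}\right)^{3m} \frac{1}{3m}\left(\frac{3m}{e}\right)^{3m} \frac{54}{108^m} = \frac{18\, m^{6m-1}}{(4e^6)^m}.
$$
Finally, $4e^6 < 12^3$.
\end{proof}

\subsection{Families of small slope}
Let $b \ge 4$ and $g = bm-1$. Choose a smooth variety $Y$ with a generically finite surjective morphism to $\Mbar_{0,0}(\PP^2, m)$, of degree $\nu$. Let $\pi: Q \to Y$ be the pullback of the universal curve. Let $X \to Q$ be the double cover branched along the preimage of a general plane curve of degree $2b$.

The variety $Q$ is normal and has only singularities of type $A$ in codimension two. By Bertini's theorem the same holds for $X$. The morphism $f: X \to Y$ is flat and Gorenstein, and its general fiber is a smooth connected curve of genus $g$. The class $K$ is the pullback of $\psi + bH$, which is nef by Lemma \ref{nef}. So $f$ is a relatively minimal fibration.

\begin{prop}\label{small}
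For this fibration, $\lambda$ is nef and big, and
$$
s(f) \le 6 \cdot 48^D (g+1)^{2-2D}.
$$
\end{prop}

\begin{proof}
We have $\CE = \pi_*\CO(\psi + bH)$. The bundle $\CO(-bH)$ has no nonzero section on any fiber of $\pi$. By duality, $\CO(\psi + bH)$ has no first cohomology on the fibers. So $\CE$ is locally free and commutes with base change. As the fibers of $\pi$ have genus zero, Grothendieck--Riemann--Roch gives
$$
\lambda = \frac12\pi_*\left(bH(\psi + bH)\right) = \frac{b(b-2)}{2}\,\pi_*(H^2) + \frac{b}{2}\,\pi_*\left(H(\psi + 2H)\right).
$$
Both classes on the right are nef, since $\pi$ is flat and $H$ and $\psi + 2H$ are nef. Hence $\lambda$ is nef. As $b \ge 4$,
$$
\lambda^D \ge \nu\left(\frac{b^2}{4}\right)^D N_m > 0.
$$
By \eqref{J},
$$
K^{D+1} = \frac{2\nu}{(m!)^3}\left(\binom{3m}{2}b^2 - 9mbt_1 + \frac{9t_1^2 + 3t_2}{2}\right) \le \frac{9\nu m^2b^2}{(m!)^3},
$$
where we used $t_2 \le t_1^2$ and $t_1 \le m$. Now substitute $b = (g+1)/m$ and apply Lemma \ref{growth}. Since $2D = 6m-2$, we get
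$$
s(f) \le \frac{9 \cdot 4^D m^{2D}}{(m!)^3N_m}(g+1)^{2-2D} \le \frac{6}{m}\, 48^D(g+1)^{2-2D}.
$$
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range} (3)]
Take $m = \lceil (d+1)/3 \rceil$, so that $j = D - d$ is $0$, $1$ or $2$. Let $f$ be the fibration of Proposition \ref{small}, and let $A$ be an ample $\QQ$-divisor on $Y$. Restrict $f$ to the intersection of $j$ general members of a very ample multiple of $A$. By Bertini's theorem, the restriction $f'$ is a fibration of the kind considered in Theorem \ref{range}, over a base of dimension $d$. Its slope is
$$
s(f') = \frac{K^{d+1}A^j}{\lambda^dA^j}.
$$
As $A$ tends to $\lambda$, this tends to $K^{d+1}\lambda^j/\lambda^D$. By \eqref{descent} for $f$ with $P = \lambda$, the limit is at most $w^js(f)$. Since $w \le (g+1)^2/2$, Proposition \ref{small} gives
$$
w^js(f) \le 6 \cdot 24^2 \cdot 48^d(g+1)^{2-2d} < 48^{d+3}g^{2-2d}.
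$$
So any $A$ close enough to $\lambda$ gives the required family.
\end{proof}

\end{document}
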